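\documentclass[12pt]{amsart}
\usepackage{amssymb,amsfonts}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}

\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GU}{\mathrm{GU}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PGU}{\mathrm{PGU}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\POm}{\mathrm P\Omega}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
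\newcommand{\Inndiag}{\mathrm{Inndiag}}
\newcommand{\cd}{\mathrm{cd}}
\newcommand{\Al}{\mathsf A}
\newcommand{\Sy}{\mathsf S}
\newcommand{\bC}{\mathbf C}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bG}{\mathbf G}
\newcommand{\bT}{\mathbf T}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Complex group algebras of almost simple groups]
{Complex group algebras of almost simple groups and of the general linear and unitary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 20C15, 20C33; Secondary 20C05, 20D06}
\keywords{Complex group algebras, character degrees, almost simple groups, general linear groups, unitary groups, isoclinism}

\begin{abstract}
Let $G$ and $H$ be finite groups with $\CC G\cong\CC H$. We prove that if $H$ is almost simple with socle $S$, then $G$ has a normal subgroup isomorphic to $S$ with solvable quotient. Thus the complex group algebra of every almost simple group determines its composition factors. If $H$ consists of inner-diagonal automorphisms of a group of Lie type, or if $\Out(S)$ is cyclic, we show that $G\cong H$. We also solve Brauer's isomorphism problem for the non-solvable groups $H=\GL_n(q)$ and $\GU_n(q)$: the groups $G$ that occur are exactly the groups of order $|H|$ isoclinic to $H$. The proofs use the classification of finite simple groups and known results on their characters of small degree, of prime power degree, and of defect zero.
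\end{abstract}

\maketitle

\section{Introduction}

To know the complex group algebra $\CC G$ of a finite group $G$ up to isomorphism is to know the degrees of the irreducible characters of $G$ with their multiplicities. The second problem on R.~Brauer's list~\cite{Brauer} asks when two different groups can share these data. For a given group $H$, one would like to describe every finite group $G$ with $\CC G\cong\CC H$.

For several important classes, $H$ itself is the only solution. H.\,P.~Tong-Viet proved this for the simple groups~\cite{TV1,TV2,TV3} and the symmetric groups~\cite{TV4}. The quasi-simple groups were settled in~\cite{Nguyen,NTV,BNOT}. The last of these papers also shows that the two isoclinic double covers of $\Sy_n$, $n\geq5$, share their group algebra with no further group.

Much less is known about almost simple groups; see the survey of A.\,V.~Vasil'ev~\cite{Vas}, whose Problem~3.1 asks, among other things, which of them are determined by their group algebras. Positive answers are available when the socle is sporadic~\cite{ADJ} or $\PSL_2(q)$~\cite{HA}, when $\PSL_n(q)\leq H\leq\PGL_n(q)$~\cite{SIS2}, and when $H=\PGU_3(q)$~\cite{SI}. The groups between $\PSU_n(q)$ and $\PGU_n(q)$ were treated in~\cite{SIS1} under the assumption that $q+1$ divides neither $n$ nor $n-1$. On the other hand, F.~Bian and Y.~Yang~\cite{BY} have just found non-isomorphic almost simple groups with the same group algebra, answering Problem~21.59(a) of the Kourovka Notebook in the negative. The groups in their examples have a common socle. Our first result explains why.

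\begin{theoremA}
Let $H$ be an almost simple group with socle $S$, and let $G$ be a finite group with $\CC G\cong\CC H$. Then $G$ has a normal subgroup $N\cong S$ such that $G/N$ is solvable and $\CC[G/N]\cong\CC[H/S]$. In particular, $G$ and $H$ have the same composition factors.
\end{theoremA}

The examples of~\cite{BY} involve products of diagonal and field automorphisms. We show that diagonal automorphisms alone never produce such examples. This removes the restriction in~\cite{SIS1} and covers all the other Lie types as well.

\begin{theoremB}
Let $H$ be an almost simple group with socle $S$. Assume that $S$ is of Lie type and $H\leq\Inndiag(S)$, or that $\Out(S)$ is cyclic. Then a finite group $G$ satisfies $\CC G\cong\CC H$ if and only if $G\cong H$.
\end{theoremB}

For $\GL_n(q)$ one cannot expect an isomorphism, since isoclinic groups of the same order have the same complex group algebra~\cite{Hall}. (Two groups are \emph{isoclinic} if there are isomorphisms between their central quotients and between their derived subgroups that respect the commutator maps.) This turns out to be the only ambiguity.

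\begin{theoremC}
Let $H$ be $\GL_n(q)$ or $\GU_n(q)$, and assume that $H$ is not solvable. Then a finite group $G$ satisfies $\CC G\cong\CC H$ if and only if $|G|=|H|$ and $G$ is isoclinic to $H$.
\end{theoremC}

Theorem~A does not assert that $\bC_G(N)=1$, and we leave open whether $G$ must be almost simple for every almost simple $H$.

The arguments of~\cite{TV3,Nguyen,BNOT} identify a non-abelian chief factor near the top of $G$ by means of Steinberg characters and prime power degrees. We use these tools too, but we first work from the bottom of $G$. The small degrees single out a normal subgroup $N$ of the expected order, and characters of defect zero force the Fitting subgroup of $N$ to be central. So $N$ is known to be a product of quasi-simple groups before any composition factor has been identified.

The paper is arranged as follows. Sections~\ref{sec:degrees} and~\ref{sec:lemmas} contain the facts on degrees and orders that we need. We construct $N$ in Section~\ref{sec:N} and identify it in Section~\ref{sec:elim}, where Theorem~A is proved. Section~\ref{sec:field} restricts the automorphisms that $G$ can induce on $N$, and Theorems~B and~C are deduced in Section~\ref{sec:end}.

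\begin{notation}
A \emph{degree} of a group $X$ is the degree of an irreducible complex character. We write $\cd(X)$ for the set of degrees and $d_1(X)$ for the smallest degree greater than $1$. For a prime $r$, the $r$-part of an integer $m$ is $m_r=r^{v_r(m)}$. As usual, $\GL_n^\eps$ means $\GL_n$ if $\eps=1$ and $\GU_n$ if $\eps=-1$. If $S$ is of Lie type, then $\delta(S)=|\Inndiag(S):S|$; this is also the order of the $p'$-part of the Schur multiplier, where $p$ is the defining characteristic. We often use the fact that if $Y\unlhd X$ and $\chi\in\Irr(X)$ lies over $\theta\in\Irr(Y)$, then $\chi(1)/\theta(1)$ divides $|X:Y|$ \cite[Corollary~11.29]{Isaacs}. For the character theory of groups of Lie type we refer to~\cite{Carter,GM}.
\end{notation}

\section{Low degrees and prime power degrees}\label{sec:degrees}

Unless stated otherwise, $S$ is the Tits group or a simple group of Lie type over $\FF_q$, $q=p^f$, and $S$ is not isomorphic to any $\PSL_2(q')$. We regard $\PSp_4(3)$ as $\PSU_4(2)$ and $G_2(2)'$ as $\PSU_3(3)$. We treat two situations together:
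\begin{enumerate}
\item[(I)] $H$ is almost simple with socle $L=S$;
\item[(II)] $H=\GL_n^\eps(q)$, $L=\SL_n^\eps(q)$ and $S=L/\bZ(L)$.
\end{enumerate}
In both we put
\[
\delta=\delta(S),\qquad c=|H:L|,\qquad b=|H|/|S|,\qquad \mu=d_1(L).
\]
A few groups need separate attention, namely those in the set
\begin{multline*}
\mathcal S=\{\PSL_3(3),\ \PSU_3(3),\ \PSU_4(2),\ \PSL_4(2),\\ \Sp_6(2),\ G_2(3),\ {}^2F_4(2)'\}.
\end{multline*}

\begin{lemma}\label{low}
The following hold.
\begin{enumerate}
\item $c<\mu$ and $c_p\leq q$.
\item If a prime $r$ divides $b$, then $r<\mu$. Moreover $(b_r/r)^2\leq(r-1)\mu$, unless $H=\GU_4(3)$, where $b=16$ and $\mu=20$.
\item $|L|<60^\mu$. If $S\notin\mathcal S$, then also $|L|<(\mu+1)!/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $c_p\leq pf\leq q$. The other inequalities follow by substituting the values of $\mu$ from~\cite{TZ,Lub,Atlas}.

The tight cases are those with $S=\PSL_n^\eps(q)$. Here $\mu\geq q^{n-1}-1$ if $\eps=1$, and $\mu\geq(q^n-q)/(q+1)$ if $\eps=-1$. In situation~(I), $b=c$ divides $2\delta f$. So $b_r/r$ is at most $f$ for $n=3$ and at most $\delta f$ for $n\geq4$. In situation~(II), $c=q-\eps$ and $b=\delta c$. So $b_r/r\leq\delta(q-\eps)/r$, and $b_r/r\leq(q-\eps)/r$ if $r\nmid\delta$. These bounds give (1) and~(2), with the stated exception.

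For orthogonal groups of even dimension at least $8$ with $q$ odd, one uses $b\leq24f$ and $b_r/r\leq4f$. For all remaining types, $b\leq6f$ and $b_r/r\leq f$. The closest case of the second inequality in~(3) is $\PSU_5(2)$, where $\mu=10$ and $|L|=13685760<11!/2$.
\end{proof}

We need two parts of the classification of prime power degrees.

\begin{lemma}[Malle--Zalesskii {\cite[Theorem~1.1]{MZ}}]\label{MZ}\
\begin{enumerate}
\item Let $S\notin\mathcal S$, and let $t^a>1$ be a degree of $L$, with $t$ prime. Then $t^a=|S|_p$ or one of the following occurs:
\begin{enumerate}
\item $S=\PSL_n^\eps(q)$, $n$ is an odd prime, $\delta=1$, $(q,\eps)\neq(2,1)$, and $t^a=(q^n-\eps)/(q-\eps)$;
\item $S=\PSp_{2n}(q)$, $q$ is odd, and $t^a=(q^n+1)/2$;
\item $S=\PSp_{2n}(3)$, $n$ is an odd prime, and $t^a=(3^n-1)/2$.
\end{enumerate}
\item Let $T$ be a sporadic group with an irreducible projective representation of prime power degree $t^a>1$. Then $T$ is $M_{11}$, $M_{12}$, $M_{24}$, $Co_2$ or $Co_3$, or else $t=2$ and $T$ is $J_2$ or $Ru$.
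\end{enumerate}
\end{lemma}

A \emph{primitive prime divisor} of $p^j-1$ is a prime modulo which $p$ has order $j$. By Zsigmondy's theorem, one exists whenever $j\geq3$ and $(p,j)\neq(2,6)$. We call a prime $\ell$ \emph{admissible} if $\ell\nmid b$ and the Sylow $\ell$-subgroups of $S$ are cyclic and non-trivial.

\begin{lemma}\label{weil}
Let $S\notin\mathcal S$.
\begin{enumerate}
\item No degree of $L$ greater than $1$ divides $23$, $27$ or $32$.
\item In cases \textup{(a)--(c)} of Lemma~\ref{MZ}, the prime $t$ is odd and admissible, and $t^a=|S|_t\geq11$. None of the numbers $t^a\pm1$ and $(t^a\pm1)/2$ is a power of $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
In cases (a)--(c), the degree is divisible by a primitive prime divisor of $p^j-1$. Here $j=nf$ in the linear case and in~(c), and $j=2nf$ otherwise. So $t$ is this prime. As $t\equiv1\pmod j$ and $j\geq3f$, it does not divide $6f(q^2-1)$, and hence $t\nmid b$. The Sylow $t$-subgroups lie in cyclic tori and have order $t^a$.

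The formulas show that the $p$-parts of $t^a\pm1$ are at most $\max\{q,4\}$, whereas $(t^a-1)/2>\max\{q,4\}$ because $S\notin\mathcal S$. This proves~(2). Part~(1) follows, since $|S|_p\geq64$ and the formulas do not take the values $23$ and $27$.
\end{proof}

\section{Some auxiliary lemmas}\label{sec:lemmas}

\subsection{Degrees}
The first lemma says that the Steinberg degree remains isolated in $H$, even if $p$ divides $c$.

\begin{lemma}\label{steinberg}
Let $S\notin\mathcal S$. A degree of $H$ that is divisible by $|S|_p$ is at most $c|S|_p$.
\end{lemma}

\begin{proof}
Since $c_p\leq q$, it suffices to show that $\theta(1)_p<|S|_p/q$ for every $\theta\in\Irr(L)$ other than the Steinberg character. For the Suzuki and Ree groups this is read off from their known degrees.

Otherwise $|S|_p=q^\nu$, where $\nu$ is the number of positive roots. By Jordan decomposition in a regular embedding, $\theta(1)_p=\xi(1)_p$ for a unipotent character $\xi$ of the centralizer of a semisimple element $s$ of the dual group. As the rank is at least $2$, every non-central class of the algebraic group has dimension at least $4$. If $s$ is not central, its centralizer therefore has at most $\nu-2$ positive roots. If $s$ is central, then $\xi$ is not the Steinberg character, so its unipotent support $\mathcal O$ is non-trivial and $\xi(1)_p\leq q^{\nu-(\dim\mathcal O)/2}$. In both cases $\theta(1)_p\leq q^{\nu-2}$.
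\end{proof}

View the order formula of a group of Lie type as a polynomial in $p$. Let $\omega>\psi$ be the two largest $j$ for which the cyclotomic polynomial $\Phi_j$ divides it, and let $p^\lambda$ be the $p$-part of the order. These are essentially Artin's invariants; see~\cite{KLST}. They are listed in Table~\ref{table}, where $u=2\lambda/\omega$ and $v=\omega/(\omega-\psi)$.

\begin{table}[ht]
\caption{Invariants of the groups of Lie type.}\label{table}
\small
\begin{tabular}{lcccc}
Type&$\lambda/f$&$\omega/f$&$\psi/f$&$(u,v)$\\\hline
$A_{n-1}$, $n\geq2$&$n(n-1)/2$&$n$&$n-1$&$(n-1,n)$\\
${}^2D_n$, $n\geq3$&$n(n-1)$&$2n$&$2n-2$&$(n-1,n)$\\
${}^2A_{n-1}$, $n\geq3$ odd&$n(n-1)/2$&$2n$&$2n-4$&$(\frac{n-1}2,\frac n2)$\\
$B_n$, $C_n$, $n\geq2$&$n^2$&$2n$&$2n-2$&$(n,n)$\\
${}^2A_{n-1}$, $n\geq6$ even&$n(n-1)/2$&$2n-2$&$2n-6$&$(\frac n2,\frac{n-1}2)$\\
$D_n$, $n\geq4$&$n(n-1)$&$2n-2$&$2n-4$&$(n,n-1)$\\
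${}^2B_2$&$2$&$4$&$1$ or $\frac43$&$(1,\frac43)$ or $(1,\frac32)$\\
${}^2G_2$&$3$&$6$&$2$&$(1,\frac32)$\\
$G_2$&$6$&$6$&$3$&$(2,2)$\\
${}^3D_4$, ${}^2F_4$&$12$&$12$&$6$&$(2,2)$\\
$F_4$&$24$&$12$&$8$&$(4,3)$\\
${}^2E_6$&$36$&$18$&$12$&$(4,3)$\\
$E_6$&$36$&$12$&$9$&$(6,4)$\\
$E_7$&$63$&$18$&$14$&$(7,\frac92)$\\
$E_8$&$120$&$30$&$24$&$(8,5)$\\\hline
\end{tabular}
\end{table}

\begin{lemma}\label{cyclic}
If $S\notin\mathcal S$, then an admissible prime exists. For every admissible prime $\ell$, each degree of $H$ has $\ell$-part $1$ or $|S|_\ell$.
\end{lemma}

\begin{proof}
For $\PSL_3(4)$, $\PSL_6(2)$ and $\POm_8^+(2)$ take $\ell=7$, $31$ and $7$, respectively. Otherwise take a primitive prime divisor of $p^\omega-1$. It does not divide $6f(q^2-1)$, and the Sylow subgroup is cyclic because $\Phi_\omega$ occurs only once in the order formula.

By Blau's theorem~\cite{Blau}, a cyclic Sylow subgroup of a simple group is a trivial intersection set. This property passes from $S$ to $L$. Defect groups are intersections of two Sylow subgroups, so each $\ell$-block of $L$ has full defect or defect zero. All characters in a block with cyclic defect group have height zero. The claim follows for $L$, and then for $H$ since $\ell\nmid c$.
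\end{proof}

\begin{lemma}[{\cite[Theorems~2--4 and Lemma~5]{BCLP}}]\label{extend}
Every non-abelian simple group $T$ has a non-linear irreducible character that extends to $\Aut(T)$. For $T$ of Lie type, the Steinberg character has this property. If $X\cong T^k$ is a chief factor of $G$ and $\alpha\in\Irr(T)$ extends to $\Aut(T)$, then $\alpha\times\dots\times\alpha$ extends to $G/\bC_G(X)$.
\end{lemma}

\subsection{Orders}
We need the Artin--Tits theorem on simple groups of equal order in a form that allows for centers.

\begin{lemma}\label{orders}
Let $S_1$ and $S_2$ be non-isomorphic simple groups of Lie type, of any rank, in the same characteristic $p$. Suppose that $z_1|S_1|=z_2|S_2|$, where $z_i$ divides $\delta(S_i)$. Then the two groups are $\PSL_3(4)$ and $\PSL_4(2)$, or they are $\PSp_{2n}(q)$ and $\Omega_{2n+1}(q)$ with $n\geq3$ and $q$ odd.
\end{lemma}

\begin{proof}
If $|S_1|=|S_2|$, this is~\cite[Theorem~5.1]{KLST}. So we may assume that some $\delta(S_i)>1$. The two groups have the same $\lambda$ and the same set $\pi$ of prime divisors. Let $\rho$ be the order of the simply connected version of $S_1$ divided by that of $S_2$. In lowest terms, the numerator of $\rho$ divides $\delta(S_1)$.

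Call a group \emph{small} if $\psi\leq2$, or if $p=2$ and $\psi\leq6$. By Zsigmondy's theorem, $\pi$ determines whether a group is small, and if it is not, then $\pi$ determines $\omega$ and $\psi$.

For odd $p$ the small groups are $\PSL_2(p)$, $\PSL_2(p^2)$, $\PSL_3(p)$, $\PSU_3(p)$ and $\PSp_4(p)$. They are distinguished by $\lambda$ and $\pi$. For $p=2$ the small groups with $\delta>1$ are $\PSL_3(4)$, $\PSU_3(8)$ and $\PSU_6(2)$. Comparing $\lambda$ and $\pi$ with those of the other small groups leaves only the pair $\PSL_3(4)$, $\PSL_4(2)$.

If the groups are not small, they have the same $(u,v)$ and $\omega$. Apart from $B_n(q)$ and $C_n(q)$, Table~\ref{table} leaves the following possibilities, with $S_1$ named first.

(i) $A_{n-1}(w^2)$ and ${}^2D_n(w)$, $n\geq3$. Here $\rho=(w^n-1)/(w^2-1)$, whose numerator in lowest terms exceeds $n$.

(ii) ${}^2A_2(q)$ and a Suzuki or Ree group. Then $q$ is a square or a power of $3$, so both groups have $\delta=1$.

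(iii) $B_2(w^3)$, $w$ odd, and either $G_2(w^2)$ or ${}^3D_4(w)$. Here $\rho$ is $(w^6-1)/(w^4-1)$ or $w^2+1$, and it exceeds $2$.

(iv) $D_4(w^2)$ and $F_4(w)$, or $D_4(w^3)$ and ${}^2E_6(w)$. Here $\rho>w^4>4$.

(v) $F_4(w^3)$ and ${}^2E_6(w^2)$, with $w=p^g$. A primitive prime divisor of $p^{20g}-1$ divides only the second order.

Each case is contradictory.
\end{proof}

\section{A normal product of quasi-simple groups}\label{sec:N}

From now on $G$ is a finite group with $\CC G\cong\CC H$.

\begin{proposition}\label{N}
There is a normal subgroup $N$ of $G$ with the following properties.
\begin{enumerate}
\item $\chi\in\Irr(G)$ is trivial on $N$ if and only if $\chi(1)<\mu$.
\item $\CC[G/N]\cong\CC[H/L]$ and $|N|=|L|$.
\item $N$ is a central product of quasi-simple groups, and $|\bZ(N)|$ divides $b$.
\end{enumerate}
\end{proposition}

\begin{proof}
The irreducible characters of $H$ of degree less than $\mu$ are those of $H/L$, and they have degree at most $\sqrt c$. Let $\Sigma$ be the set of $\chi\in\Irr(G)$ with $\chi(1)<\mu$, and let $N$ be the intersection of their kernels. A product of two members of $\Sigma$ has degree at most $c<\mu$, so its constituents lie in $\Sigma$. The Burnside--Brauer theorem gives $\Sigma=\Irr(G/N)$. This proves (1) and~(2).

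Two consequences are immediate. First, $N$ is perfect, since an irreducible character of $G$ over a linear character of $N$ has degree at most $c$. Second, by considering permutation characters, we see that
\begin{equation}\label{action}
N\text{ acts trivially on every $G$-set with at most $\mu$ points.}
\end{equation}

Let $r$ be a prime. The group $S$ has a character of $r$-defect zero (see \cite{Michler,Willems}, and~\cite{Atlas} for the Tits group). So there is $\chi\in\Irr(G)$ with $(|G|/\chi(1))_r\leq b_r$. Let $R$ be a normal $r$-subgroup of $G$, and let $\theta\in\Irr(R)$ lie under $\chi$. Then $|R|/\theta(1)$ divides $|G|/\chi(1)$. As $\theta(1)^2\leq|R:\bZ(R)|$, we obtain
\begin{equation}\label{bound}
|R:\bZ(R)|\,|\bZ(R)|^2\leq b_r^2.
\end{equation}
In particular, $|\bZ(N)|$ divides $b$.

Now take $R=\mathbf O_r(N)$ and suppose that $R\neq1$. Let $V$ be a factor in a $G$-chief series of $R$ through $\bZ(R)$. We claim that $N$ centralizes $V$. By~\eqref{bound}, $|V|\leq\max\{r^2,(b_r/r)^2\}$. If $V$ has at most $\mu$ one-dimensional subspaces, then $N$ acts by scalars, by~\eqref{action}, and hence trivially. By Lemma~\ref{low}(2), this leaves only $H=\GU_4(3)$ with $|V|=32$ or $64$.

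An irreducible subgroup of $\GL_5(2)$ has order divisible by $31$, so $|V|\neq32$. If $|V|=64$, then~\eqref{bound} shows that $R$ is extraspecial of order $2^7$. So $G/\bC_G(V)$ embeds in $\mathrm O_6^+(2)\cong\Sy_8$ or in $\mathrm O_6^-(2)\cong W(E_6)$. These groups have faithful characters of degree at most $7<\mu$, and the claim follows from~(1).

Thus $N/\bC_N(R)$ is a perfect $r$-group, so it is trivial. Hence the Fitting subgroup of $N$ is $\bZ(N)$. Let $K$ be the product of the components of $N$. The generalized Fitting subgroup contains its centralizer, so $\bC_N(K)=\bZ(N)$. There are at most $\mu$ components by Lemma~\ref{low}(3), and so $N$ normalizes each of them by~\eqref{action}. Outer automorphism groups of quasi-simple groups are solvable. Therefore $N/K$ is solvable, and $N=K$.
\end{proof}

\section{Eliminating simple groups other than $S$ -- Theorem A}\label{sec:elim}

\begin{proposition}\label{identify}
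The subgroup $N$ is isomorphic to $L$.
\end{proposition}

\begin{proof}
Suppose first that $S\in\mathcal S$, so that $L=S$. If $S$ is $\PSL_4(2)$ or $\Sp_6(2)$, then $H$ is simple or symmetric and \cite{TV1,TV3,TV4} apply. For the other five groups, $N/\bZ(N)$ is a direct product of non-abelian simple groups of total order $|S|/z$, where $z$ divides $b\leq4$. The list of orders in~\cite{Atlas} shows that the only such product is $S$.

Now let $S\notin\mathcal S$. The group $N/\bZ(N)$ is a direct product of chief factors of $G$. Let $X\cong T^k$ be any one of them, with $T$ simple, and let $\widehat X$ be the product of the corresponding components. We make four observations.

\smallskip
(O1) \emph{If $\chi\in\Irr(G)$ is non-trivial on $N$, then $\chi(1)$ is divisible by a degree of $L$ greater than $1$.} This is because $\chi(1)$ is a degree of $H$ and $\chi(1)\geq\mu$.

\smallskip
(O2) \emph{If $\chi\in\Irr(G)$ and $|S|_p$ divides $\chi(1)$, then $\chi$ is non-trivial on $\widehat X$.} Indeed, Lemma~\ref{extend} gives a non-linear $\beta\in\Irr(G)$ that is irreducible on $\widehat X$, and $\beta(1)\geq\mu>c$. If $\chi$ were trivial on $\widehat X$, then $\chi\beta$ would be irreducible by Gallagher's theorem, contrary to Lemma~\ref{steinberg}.

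\smallskip
(O3) \emph{$T$ has an irreducible projective representation whose degree is a non-trivial power of $p$.} To see this, apply (O2) to a character of degree $|S|_p$, which exists by Lemma~\ref{extend} applied to $H$, and restrict it to a component in $\widehat X$.

\smallskip
(O4) \emph{If an admissible prime $\ell$ divides $|T|$, then $k=1$, $|T|_\ell=|S|_\ell$, and each degree of $T$ has $\ell$-part $1$ or $|T|_\ell$.} Indeed, a degree of $T$ is a degree of $N$, so it has the same $\ell$-part as some degree of $G$. This is $1$ or $|S|_\ell=|N|_\ell$ by Lemma~\ref{cyclic}, and the second value occurs by the It\^o--Michler theorem.

\medskip
We now go through the classification.

\medskip
(i) \emph{Some $T$ is of Lie type in characteristic $p$.} By Lemma~\ref{extend}, $G/\bC_G(X)$ has an irreducible character of degree $|T|_p^k$ that is non-trivial on $N$. By (O1) and Lemma~\ref{MZ}, this degree is divisible by $|S|_p=|N|_p$. Hence $p\nmid|\bZ(N)|$. The character is trivial on every component outside $\widehat X$, so (O2) shows that there are none. By Lemma~\ref{cyclic} there is an admissible prime. It does not divide $|\bZ(N)|$, and so (O4) gives $k=1$.

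Thus $N$ is quasi-simple and $|\bZ(N)|$ divides $\delta(T)$. If $T\cong S$, then $N\cong L$, because $|N|=|L|$ and $\bZ(N)$ is a $p'$-group. Otherwise Lemma~\ref{orders} leaves two cases.

If $S=\PSL_3(4)$ and $T\cong\Al_8$, then $G$ has an irreducible character of degree $7<\mu$ that is non-trivial on $N$. This is impossible.

In the other case, $L$ and $N$ are $\PSp_{2n}(q)$ and $\Omega_{2n+1}(q)$ in some order, and $c\leq2f$. By Proposition~\ref{N}(1), each of $d_1(L)$ and $d_1(N)$ is at most $c$ times the other. However, by~\cite{TZ,Atlas},
\[
d_1(\PSp_{2n}(q))\leq\frac{q^n+1}2,\qquad d_1(\Omega_{2n+1}(q))>\frac{q^{2n-2}}2\geq f(q^n+1),
\]
a contradiction. It remains to show that the following cases cannot occur.

\medskip
(ii) \emph{Some $T$ is of Lie type in characteristic $t\neq p$.} Applying (O1) to the degree $|T|_t^k$, we find that one of (a)--(c) of Lemma~\ref{MZ} holds for the prime $t$. By Lemma~\ref{weil}(2) and (O4), $|T|_t=t^a\geq11$, and all characters in the principal $t$-block of $T$ have height zero. By the height zero theorem for quasi-simple groups~\cite{KM}, $T$ has abelian Sylow $t$-subgroups. So $T=\PSL_2(t^a)$. The non-trivial projective degrees of this group are $t^a$, $t^a\pm1$ and $(t^a\pm1)/2$. Now (O3) contradicts Lemma~\ref{weil}(2).

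\medskip
(iii) \emph{No $T$ is of Lie type.} Choose $T$ of order divisible by an admissible prime, so that $k=1$. If $T=\Al_m$ with $m\geq7$, then the character of degree $m-1$ extends to $G$. Hence $m\geq\mu+1$ and $|L|\geq(\mu+1)!/2$, against Lemma~\ref{low}(3).

So $T$ is the Tits group or, by (O3), one of the groups in Lemma~\ref{MZ}(2). By~\cite{Atlas}, $G/\bC_G(X)$ has a faithful irreducible character of degree $16$ or $32$ if $T$ is $M_{11}$ or $M_{12}$. It has one of degree $23$ if $T$ is $M_{24}$, $Co_2$ or $Co_3$, and one of degree $27$ if $T$ is the Tits group. All of these contradict (O1) and Lemma~\ref{weil}(1).

We are left with $p=2$ and $T=J_2$ or $Ru$. If $T=J_2$, then $\mu\leq28$. The only $S$ in characteristic $2$ with $\mu\leq28$ and order divisible by $5^2\cdot7$ is $\POm_8^+(2)$, for which $\mu=28$. The character of degree $36$ of $J_2$ extends to $G$, but $36\notin\cd(\POm_8^+(2))$. This contradicts (O1).

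If $T=Ru$, then $\mu\leq378$ and $29$ divides $|S|$. As $2$ has order $28$ modulo $29$, we get $\omega\geq28$. This forces $\mu\geq992$ by Table~\ref{table} and~\cite{TZ,Lub}, a final contradiction.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem A}]
If $S$ is $\PSL_2(q)$ or alternating, then $G\cong H$ by \cite{HA,TV1,TV4}. If $S$ is sporadic, then $H$ is a quotient of $G$ by~\cite{ADJ}, and again $G\cong H$. In every other case we are in situation~(I). Propositions~\ref{N} and~\ref{identify} give $N\cong S$ and $\CC[G/N]\cong\CC[H/S]$.

If $S$ is of type $D_4$, then $H/S$ embeds in $\Sy_4\times C_f$. So $\cd(G/N)\subseteq\{1,2,3\}$, and $G/N$ is solvable by~\cite[Theorem~12.15]{Isaacs}. Otherwise $\Out(S)$ is supersolvable, so $H/S$ has a normal $2$-complement. By a theorem of Isaacs~\cite{Isaacs2}, this property depends only on the complex group algebra. Hence $G/N$ has a normal $2$-complement, and it is solvable by the odd order theorem.
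\end{proof}

\section{Eliminating field and graph automorphisms}\label{sec:field}

In this section we assume either situation~(II), or situation~(I) with $S<H\leq\Inndiag(S)$. Then $c$ is prime to $p$ and $G/N$ is abelian, so $N=G'$. We identify $N$ with $L$.

Write $\Out(S)=D\rtimes E$, where $D=\Inndiag(S)/S$ and $E$ is generated by the field and graph automorphisms. Let $\varphi\in E$ be induced by the $p$-th power map. Its order $o(\varphi)$ is $f$ for untwisted groups and $2f$ for the twisted groups that occur here. Let $A\leq D$ and $B$ be the images of $H$ and $G$ in $\Out(S)$. Note that $|B|$ divides $c$.

Write $\Inndiag(S)=\bG^F$ with $\bG$ adjoint, and let $\bG^*$ be the simply connected dual group. Call a prime $\ell\nmid pc\delta$ \emph{regular} if the Sylow $\ell$-subgroups of $\bG^{*F}$ are cyclic and the centralizer of an element of order $\ell$ is a maximal torus $\bT^*$. In that case
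\[
e_\ell=|\bG^{*F}:\bT^{*F}|_{p'}
\]
is prime to $p\ell$.

For the types that occur, namely the classical types, $E_6$, ${}^2E_6$ and $E_7$, a primitive prime divisor $\ell$ of $p^\omega-1$ is regular. Moreover, $\bG^{*F}$ induces a cyclic group of order $\omega/o(\varphi)$ on each of its subgroups of order $\ell$. Both statements follow from the eigenvalues in the classical case, and from the relative Weyl groups of the tori in the exceptional case.

\begin{lemma}\label{divides}
If $\ell$ is regular, then every degree of $H$ prime to $p\ell$ divides $e_\ell$.
\end{lemma}

\begin{proof}
In situation~(I) we may replace $H$ by $\bG^F$, since the index is prime to $p\ell$. So in both situations $H$ comes from an algebraic group with connected center. Let $H^*$ be its dual. The degrees of $H$ are the numbers $|H^*:\bC_{H^*}(s)|_{p'}\,\xi(1)$, where $s$ is semisimple and $\xi$ is a unipotent character of $\bC_{H^*}(s)$.

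These centralizers have no factor of type $G_2$, and they are simply laced if $p=2$. So $p\nmid\xi(1)$ implies $\xi=1$, by~\cite[Theorem~6.8]{Malle}. If the degree is also prime to $\ell$, then $s$ centralizes an element of order $\ell$. Hence $s$ lies in the corresponding maximal torus, and $\bC_{H^*}(s)$ contains that torus.
\end{proof}

\begin{proposition}\label{diagonal}
We have $B\leq D$.
\end{proposition}

\begin{proof}
Otherwise the image of $B$ in $E$ contains an element $\sigma$ of prime order dividing $c$. We will find a regular prime $\ell$ and a regular element $s\in\bT^{*F}$ such that, for $z\in\bZ(\bG^*)^F$,
\begin{equation}\label{s}
s\not\sim sz\ \text{ if }z\neq1,\qquad\text{and}\qquad\sigma(s)\not\sim sz\ \text{ for all }z.
\end{equation}
Here $\sim$ denotes conjugacy, and $\sigma$ also stands for the dual automorphism.

Granting this, the semisimple character $\chi_s$ of $\bG^F$ has degree $e_\ell$, and its products with linear characters are the $\chi_{sz}$. By~\eqref{s}, its restriction to $S$ is irreducible and is not fixed by $\sigma$. So this restriction is not $G$-invariant, and $G$ has a degree $je_\ell$ with $j>1$ dividing $c$. This contradicts Lemma~\ref{divides}.

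If $s$ has order $\ell$, then~\eqref{s} reduces to $\sigma(s)\not\sim s$, because $\ell\nmid\delta$.

\medskip
(i) $\sigma=\varphi^i$ with $0<i<o(\varphi)$. If $p=2$, then $\sigma$ has odd order and so $f\geq3$. Hence $p^\omega-1$ always has a primitive prime divisor $\ell$. Take $s$ of order $\ell$. Then $\sigma(s)\sim s^{p^i}$. Since $p$ has order $\omega$ modulo $\ell$, we have $s^{p^i}\sim s$ only if $o(\varphi)$ divides $i$.

\medskip
If (i) does not hold, then $\sigma$ has order $2$, $q$ is odd, and $S$ is $\PSL_n(q)$ or $\POm_{2n}^+(q)$. Up to conjugacy in $E$, $\sigma$ is $\gamma$ or $\gamma\varphi^{f/2}$, where $\gamma$ is the standard graph automorphism of order $2$.

\medskip
(ii) $S=\PSL_n(q)$. Choose $m\in\{n-1,n\}$ to be odd if $\sigma=\gamma$ and even otherwise. Then $mf\geq3$. A primitive prime divisor $\ell$ of $p^{mf}-1$ is regular. Take $s$ of order $\ell$; its eigenvalues other than $1$ are $\zeta,\zeta^q,\dots,\zeta^{q^{m-1}}$ for some $\zeta$.

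If $m$ is odd, then $-1$ is not a power of $q$ modulo $\ell$. If $m$ is even, then $-1$ is such a power but $\sqrt q$ is not. Since $\sigma(s)$ is conjugate to $s^{-1}$ or $s^{-\sqrt q}$, respectively, we get $\sigma(s)\not\sim s$.

\medskip
(iii) $S=\POm_{2n}^+(q)$ with $n\geq4$. Let $\ell$ be as in~(i). An element of order $\ell$ has eigenvalue $1$ on the natural module, so its class is $\gamma$-stable. Thus~(i) also deals with $\sigma=\gamma\varphi^{f/2}$.

Let $\sigma=\gamma$. The torus of $\SO_{2n}^+(q)$ corresponding to $\bT^*$ is $\langle x\rangle\times\langle y\rangle$, where $x$ and $y$ have orders $q^{n-1}+1$ and $q+1$. Both generators have non-trivial spinor norm, so $xy$ lifts to some $s\in\bT^{*F}$.

The eigenvalues of $xy$ are distinct and different from $\pm1$. So its centralizer in the full orthogonal group is a torus. It follows that $s$ is not conjugate to the other lift of $xy$, and that $\gamma(xy)$ is not $\SO_{2n}$-conjugate to $xy$. Finally, let $\zeta$ be an eigenvalue of $x$ of order $q^{n-1}+1$. Then $-\zeta=\zeta^{-(q^{n-1}-1)/2}$ is not of the form $\zeta^{\pm q^i}$ with $0\leq i\leq n-2$, and it does not lie in $\FF_{q^2}$. So $-xy$ is conjugate to neither $xy$ nor $\gamma(xy)$, and~\eqref{s} holds.
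\end{proof}

\begin{proposition}\label{central}
We have $\bC_G(N)=\bZ(G)$.
\end{proposition}

\begin{proof}
Let $C=\bC_G(N)$. Then $[C,G]\leq C\cap G'=\bZ(N)$. So we may assume that $N=\SL_n^\eps(q)$ and $\delta>1$. There is a regular prime $\ell$: take $\ell=7$ for $\SL_3(4)$, and a primitive prime divisor of $p^\omega-1$ otherwise.

The corresponding maximal torus of $N$ has a linear character that is faithful on $\bZ(N)$ and has order divisible by $\ell$. This character is in general position. It therefore yields a Deligne--Lusztig character $\theta\in\Irr(N)$ of degree $e_\ell$ that is faithful on $\bZ(N)$. By Lemma~\ref{divides}, any $\chi\in\Irr(G)$ over $\theta$ is an extension of $\theta$. So $C$ acts by scalars in a representation affording $\chi$, and $[C,G]\leq\bZ(N)\cap\ker\chi=1$.
\end{proof}

\section{Completion of the proofs of Theorems B and C}\label{sec:end}

We still have to compare the images of $H$ and $G$ in $\Out(S)$. This is done by averaging over all characters, with squares of degrees as weights; compare~\cite{Isaacs2}.

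\begin{lemma}\label{average}
Let $G$ and $H$ be finite groups with $\CC G\cong\CC H$ and $G'=H'=L$. Assume that every $\theta\in\Irr(L)$ extends to its inertia groups in $G$ and in $H$. Let $A_r$ and $B_r$ be the Sylow $r$-subgroups of the images of $H$ and $G$ in $\Out(L)$. If one of $A_r$ and $B_r$ contains the other, then they have the same orbits on the conjugacy classes of $L$.
\end{lemma}

\begin{proof}
Let $\mathcal O$ be the $G$-orbit of $\theta\in\Irr(L)$. The irreducible characters of $G$ over $\theta$ all have degree $|\mathcal O|\theta(1)$, and the squares of their degrees add up to $|G:L||\mathcal O|\theta(1)^2$. As $G/L$ is abelian, $|\mathcal O|_r$ is the length of the orbit $\theta^{B_r}$. Hence
\[
\frac1{|G:L|}\sum_{\chi\in\Irr(G)}\chi(1)^2\,v_r(\chi(1))
=\sum_{\theta\in\Irr(L)}\theta(1)^2\,v_r\bigl(\theta(1)\,|\theta^{B_r}|\bigr).
\]
The left side is the same for $H$. Subtracting gives
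\[
\sum_{\theta\in\Irr(L)}\theta(1)^2\bigl(v_r(|\theta^{A_r}|)-v_r(|\theta^{B_r}|)\bigr)=0.
\]
All terms have the same sign, so they vanish. Thus $A_r$ and $B_r$ have the same orbits on $\Irr(L)$. By Brauer's permutation lemma they have equally many orbits on classes, and the result follows.
\end{proof}

In the setting of Section~\ref{sec:field}, the extension hypothesis of this lemma holds. In situation~(II), this is because $G/N\bZ(G)\cong B$ and $H/L$ are cyclic. In situation~(I), it follows from Lusztig's theorem that restrictions of irreducible characters from $\Inndiag(S)$ to $S$ are multiplicity-free; see~\cite[\S1.7]{GM}.

Moreover, $D$ has a regular orbit on the classes of $L$, since a regular unipotent element has a $p$-group as its centralizer in $\Inndiag(S)$. We conclude that
\begin{equation}\label{AB}
A_r=B_r\ \text{ whenever one of them contains the other.}
\end{equation}
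In particular, $A=B$ if $D$ is cyclic.

\begin{proof}[\textbf{Proof of Theorem B}]
As in the proof of Theorem~A, we may assume situation~(I). It suffices to show that the images $A$ and $B$ of $H$ and $G$ are conjugate in $\Out(S)$, for then $H$ is a quotient of $G$ of the same order.

Suppose first that $\Out(S)$ is cyclic. Then $G/N$ is abelian, and $B\leq A$ since $|B|$ divides $|A|$. Lemma~\ref{average} applies to every prime $r$. By the theorem of Feit and Seitz~\cite[Theorem~C]{FS}, $\Out(S)$ acts faithfully on the classes of $S$. So the cyclic $r$-group $A_r$ has a regular orbit on them, and $B=A$.

Now let $S<H\leq\Inndiag(S)$. By~\eqref{AB} we are done unless $S=\POm_{2n}^+(q)$, with $n$ even and $q$ odd, and $|A|=|B|=2$. If $n=4$, then $A$ and $B$ are conjugate by triality. Let $n\geq6$. Here $G$ and $H$ are subgroups of index $2$ in $\bG^F$. We count their characters of $p'$-degree by means of semisimple classes, as in~\cite[Section~4]{BNOT}.

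As we saw in the proof of Lemma~\ref{divides}, the irreducible characters of $\bG^F$ of $p'$-degree are the semisimple ones. They correspond to the semisimple classes of $\bG^{*F}=\Spin_{2n}^+(q)$, and the $n$ fundamental characters identify this set of classes with $\FF_q^n$. The linear character of $\bG^F$ with kernel $H$ corresponds to a central involution $z$ of $\bG^{*F}$.

Multiplication by $z$ changes the signs of $j$ coordinates. Here $j=2$ if $z$ acts trivially on the natural module, and $j=n/2$ for the other two involutions. Exactly $q^{n-j}$ semisimple characters therefore split on restriction to $H$, and the others have equal restrictions in pairs. So $H$ has
\[
(q^n+3q^{n-j})/2
\]
irreducible characters of $p'$-degree. The same count applies to $G$, so both groups have the same $j$. As $n/2\neq2$, the subgroups $A$ and $B$ are equal or are interchanged by the graph automorphism.
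\end{proof}

\begin{proof}[\textbf{Proof of Theorem C}]
The `if' part is due to Hall~\cite{Hall}. Conversely, let $\CC G\cong\CC H$ and put $L=\SL_n^\eps(q)$. We claim that
\begin{equation}\label{structure}
G'\cong L,\qquad\bC_G(G')=\bZ(G),\qquad G\text{ induces }\PGL_n^\eps(q)\text{ on }G'.
\end{equation}
This suffices. Indeed, identify $G'$ with $L$, and choose $g\in G$ and $h\in H$ that induce the same automorphism $\alpha$ of $L$, where $\alpha$ generates $\PGL_n^\eps(q)$ modulo inner automorphisms. Modulo the centers, every element of $G$ or $H$ has the form $xg^i$ or $xh^i$ with $x\in L$. The commutators $[xg^i,yg^j]$ and $[xh^i,yh^j]$ are given by the same expression in $x$, $y$ and $\alpha$. So $G$ and $H$ are isoclinic.

The simple group $\GL_3(2)$ is covered by~\cite{TV3}. In all other cases with $n\geq3$, \eqref{structure} follows from Propositions~\ref{identify}, \ref{diagonal} and~\ref{central}, together with~\eqref{AB}.

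Let $n=2$, so that $q\geq4$ and $\cd(G)=\{1,q-1,q,q+1\}$. If $q$ is even, then $G$ is the direct product of $\SL_2(q)$ and an abelian group by Huppert's theorem~\cite{Huppert}. Let $q$ be odd, and suppose that $G$ is solvable. By~\cite[Lemma~12.3]{Isaacs}, a minimal non-abelian quotient $G/K$ is an $r$-group for some prime $r$, or a Frobenius group whose kernel $M/K$ is an elementary abelian $r$-group.

In the first case, a non-linear irreducible character of $r'$-degree restricts irreducibly to $K$. Gallagher's theorem then gives a degree larger than $q+1$, which is impossible.

In the second case $m=|G:M|$ is a degree of $G$. By~\cite[Theorem~12.4]{Isaacs}, each $\theta\in\Irr(M)$ satisfies $m\theta(1)\in\cd(G)$ or $|M:K|\mid\theta(1)^2$. The first alternative fails if $\theta(1)>1$, since $2(q-1)>q+1$. If $m=q$, then $q-1$ and $q+1$ are degrees of $M$, so $q<|M:K|\leq4$, which is absurd. If $m=q\pm1$, then $q$ is a degree of $M$, so $r=p$. But $q\mp1$ or $(q\mp1)/2$ is also a degree of $M$, and it is prime to $p$, a contradiction.

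So $G$ is not solvable. Malle and Moret\'o~\cite[Theorem~A]{MM} show that a non-solvable group with these four degrees has a normal subgroup $U\cong\PSL_2(q)$ or $\SL_2(q)$ with $\bC_G(U)\leq\bZ(G)$ and $G/\bC_G(U)\cong\PGL_2(q)$. Then $U=G'$ has order $|H'|$, so $U\cong\SL_2(q)$. This gives~\eqref{structure} and completes the proof.
\end{proof}

\end{document}
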